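\documentclass[12pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ii}{{\rm i}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\large\bf The Exact Range of Rough Data for Global Well-Posedness\\
of the Quadratic Derivative Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider elliptic and non-elliptic derivative Schr\"odinger equations
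on $\R^n$, $n\ge2$, with an arbitrary analytic nonlinearity that vanishes
to second order. We prove that all of them are globally and analytically
well posed for small data in the modulation space $M^s_{p,q}$, $q<\infty$,
if and only if $n\ge4$, $p=1$, $s>1+n/q'$ and $s\ge s_*$. The index $s_*$
depends on the signature: it is $3/2$ in the elliptic case and $2$
otherwise. The solutions are constructed, and scatter, in a larger space
with half a power of spatial decay. In particular, for $n\ge4$ we obtain
global solutions for small data in the weighted Sobolev spaces $H^{s,b}$
in the optimal range $s>1+n/2$, $b>1/2$.

\medskip
\noindent{\it MSC:} 35 Q 55, 42 B 35, 35 P 25.
\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{align}
\ii u_t+\Delta_\pm u=F(u,\bar u,\nabla u,\nabla\bar u),\quad u(0,x)=u_0(x),
\label{eq}
\end{align}
for a function $u:\R\times\R^n\to\mathbb C$, $n\ge2$. Here
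$\Delta_\pm=\sum_{j=1}^n\varepsilon_j\partial_{x_j}^2$ with
$\varepsilon_j=\pm1$, and
\begin{align}
F(z)=\sum_{|\beta|\ge m+1}c_\beta z^\beta,\qquad |c_\beta|\le C^{|\beta|}.
\label{F}
\end{align}
The equation is called elliptic if all the $\varepsilon_j$ agree. Our
subject is the quadratic case $m=1$, with no condition on the structure
of $F$.

Wang, Han and Huang \cite{WHH} proved global well-posedness and scattering
for small data in $M^{3/2}_{2,1}$ when $m\ge3$, and in $M^{5/2}_{2,1}$
when $m=2$ and $n\ge3$. They left the case $m=1$ open. Wang \cite{W}
lowered the regularity to the sharp value $1+1/m$, and treated the planar
cubic case in $M^2_{1,1}$. Ifrim, Pineau and Tataru \cite{IPT} obtained
global solutions in Sobolev spaces for quasilinear equations of any
signature. In all these works the nonlinearity is at least cubic.

Quadratic terms require some decay of the data, because of Mizohata's
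condition \cite{Mi} on the integrals of first order coefficients along
lines. Local solutions in weighted spaces are due to Kenig, Ponce and Vega
\cite{KPV2,KPV3}. Bejenaru and Tataru \cite{BT} reached $s>1+n/2$ locally
in time in the elliptic case, replacing weights by summability over cubes;
see \cite{MMT,PT} for quasilinear equations. Hayashi, Miao and Naumkin
\cite{HMN} constructed global solutions of the elliptic equation for
$n\ge3$ and small data in weighted Sobolev spaces, with restrictions on
the quadratic terms in low dimensions. For $\ii u_t+\Delta u=|u|^2$, see
\cite{IW} for small data blow-up when $n\le2$, and \cite{GH,XW} for
almost global existence when $n=3$.

In this paper we find exactly how much regularity and decay the global
quadratic problem requires. The scheme of \cite{WHH,W} would call for a
maximal function estimate in $L^1_{x_i}L^\infty_{(x_j)_{j\ne i},t}$. The
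inhomogeneous estimate of this kind in \cite{W} needs a forcing term in
$L^1_{t,x}$, and the square of a nonzero free wave is never globally
integrable. We use instead a bilinear estimate in a space of blocks. It
holds globally in time and gains a full power of the relative velocity of
the two waves, which pays for the derivative in $F$.

\subsection{$M^s_{p,q}$ and $\M^s_q$}

Let $\Box_k$, $k\in\Z^n$, be the frequency-uniform decomposition operators
(see Section \ref{not}) and let $\jp{a}=1+|a|$. For a function space $Z$
put
$$
\|f\|_{\ell^{q,s}_\Box(Z)}
=\Big(\sum_{k\in\Z^n}\jp{k}^{sq}\|\Box_kf\|_Z^q\Big)^{1/q}.
$$
Feichtinger's modulation spaces \cite{Fe} are
$M^s_{p,q}=\ell^{q,s}_\Box(L^p)$. For $r\ge1$ define
$$
\|f\|_{\B_r}=\inf\Big\{\sum_jR_j^{1/2}\|b_j\|_2:\ f=\sum_jb_j,\
{\rm supp}\,b_j\subset B(y_j,R_j),\ R_j\ge r\Big\},
$$
where the centres $y_j$ are arbitrary. Such block spaces are familiar as
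preduals of Morrey spaces \cite{BRV}. We set
$$
\B=\B_1,\qquad \M^s_q=\ell^{q,s}_\Box(\B).
$$
With $\|f\|_{H^{s,b}}=\|\jp{x}^b(1-\Delta)^{s/2}f\|_2$, we will see in
Section \ref{lin} that
\begin{align}
M^s_{1,q}\subset\M^s_q\subset M^s_{2,q},\qquad
H^{s,b}\subset\M^s_2\subset H^s\quad(b>1/2). \label{emb}
\end{align}

\subsection{Main Results}

From now on $m=1$. We write $S(t)=e^{\ii t\Delta_\pm}$ and
$$
s_*=\begin{cases}3/2&\text{in the elliptic case},\\
2&\text{in the non-elliptic case}.\end{cases}
$$
The space $X$ below is defined in \eqref{XY}. The quadratic operator
$\Phi$ is zero in the non-elliptic case, and is given by \eqref{Phi} in
the elliptic case.

\begin{thm}\label{T1}
Let $n\ge4$, $1\le q<\infty$, $s\ge s_*$ and $s>1+n/q'$. There is
$\delta>0$ such that, if $\|u_0\|_{\M^s_q}<\delta$, then \eqref{eq} has a
global solution $u\in C(\R,\M^s_q)$. It is unique among the functions
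$w+\Phi(w)$ with $\|w\|_X\le C\delta$. Moreover:
\begin{itemize}
\item[\rm(i)] $\sup_t\|S(-t)u(t)\|_{\M^s_q}\lesssim\|u_0\|_{\M^s_q}$, and
$u_\pm=\lim_{t\to\pm\infty}S(-t)u(t)$ exist in $\M^s_q$. The scattering
operator $u_-\mapsto u_+$ is a real analytic diffeomorphism between
neighborhoods of zero in $\M^s_q$.
\item[\rm(ii)] If also $u_0\in M^s_{1,q}$, then $u\in C(\R,M^s_{1,q})$.
\item[\rm(iii)] For $E=\M^s_q$ or $E=M^s_{1,q}$ and every $T>0$, the map
$u_0\mapsto u$ is real analytic from its domain in $E$ to $C([-T,T],E)$.
\end{itemize}
\end{thm}

For a Schwartz function $g$ and real $\epsilon$, inserting
$u_0=\epsilon g$ and a formal series $u=\sum_{d\ge1}\epsilon^dA_d(g)$ in
\eqref{eq} determines the Picard terms $A_d(g)$. We call \eqref{eq}
\emph{globally analytically well posed} for small data in $E$ if there is
a solution map from a ball about $0$ in $E$ to $C(\R,E)$ which is real
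analytic into each $C([-T,T],E)$, and whose Taylor terms at $0$ agree with
$A_d$ on Schwartz data.

\begin{thm}\label{T2}
Let $n\ge2$, $s\in\R$, $1\le p\le\infty$, $1\le q<\infty$, and fix the
signs $\varepsilon_j$. Then \eqref{eq} is globally analytically well posed
for small data in $M^s_{p,q}$, for every $F$ as in \eqref{F} with $m=1$,
if and only if
\begin{align}
n\ge4,\qquad p=1,\qquad s\ge s_*,\qquad s>1+n/q'. \label{range}
\end{align}
\end{thm}

Thus for $q=1$ the critical space is $M^2_{1,1}$ in the non-elliptic case,
in agreement with the index $1+1/m$ of \cite{W}. In the elliptic case that
formula breaks down, and the critical space is $M^{3/2}_{1,1}$.

\begin{cor}\label{C}
Let $n\ge4$, $s>1+n/2$ and $b>1/2$. Small data in $H^{s,b}$ give global
solutions of \eqref{eq} which are bounded and scatter in $H^s$, and which
depend analytically on the data. If $s\le1+n/2$ or $b\le1/2$, then for
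some $F$ the $A_d$ are not the Taylor terms of any analytic map from a
ball of $H^{s,b}$ to $C([0,1],H^s)$.
\end{cor}

The necessity statements have different strengths. If $p>1$ or $s<s_*$,
the second or third Picard term is unbounded, which is the notion of
ill-posedness used in \cite{W}. If $s\le1+n/q'$, analyticity fails for an
entire function $F$. In these cases we do not exclude a merely continuous
solution map. If $n\le3$, global solutions fail to exist. A particular $F$
may of course allow a larger range than \eqref{range}.

\subsection{Notations}\label{not}

We write $a\lesssim b$ for $a\le Cb$, and $1/q+1/q'=1$. The spectrum of a
function is the support of its spatial Fourier transform. Fix
$\sigma\in C_c^\infty((-1,1)^n)$ whose translates
$\sigma_k=\sigma(\cdot-k)$, $k\in\Z^n$, sum to $1$. Fix also
$\tilde\sigma\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. With
$D=-\ii\nabla$, let $\Box_k=\sigma_k(D)$ and
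$\tilde\Box_k=\tilde\sigma(D-k)$, so that $\tilde\Box_k\Box_k=\Box_k$. Put
\begin{gather*}
Q(\xi)=\sum_j\varepsilon_j\xi_j^2,\qquad
k^*=(\varepsilon_1k_1,\dots,\varepsilon_nk_n),\\
L=\ii\partial_t+\Delta_\pm,\qquad \A G(t)=\int_0^tS(t-\tau)G(\tau)\,d\tau .
\end{gather*}
When a coordinate $x_i$ is singled out, $\bar x$ denotes the others.

We use the following known estimates. For every signature,
$\|S(t)f\|_4\lesssim|t|^{-n/4}\|f\|_{4/3}$, and for $n\ge3$ (see \cite{KT})
\begin{align}
\|S(t)f\|_{L^2_tL_x^{2n/(n-2)}}\lesssim\|f\|_2. \label{KT}
\end{align}
In one dimension, if the spectrum of $g$ has distance at least $\nu$ from
that of $h$, respectively from the point $\kappa$, then (see
\cite{OT,KPV1})
\begin{align}
\|e^{\ii t\partial^2}g\cdot e^{\ii t\partial^2}h\|_{L^2_{t,x}}
&\lesssim\nu^{-1/2}\|g\|_2\|h\|_2, \label{1a}\\
\sup_{a\in\R}\|(e^{\ii t\partial^2}g)(a+2t\kappa)\|_{L^2_t}
&\lesssim\nu^{-1/2}\|g\|_2. \label{1b}
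\end{align}

Sections \ref{lin}--\ref{mul} contain the linear, bilinear and multilinear
estimates. Theorem \ref{T1} is proved in Section \ref{pf1}. Theorem
\ref{T2} and Corollary \ref{C} are proved in Section \ref{pf2}, apart from
the obstruction in dimensions two and three, which is in the Appendix.

\section{Linear estimates with $\Box_k$-decomposition}\label{lin}

It is immediate from the definition that $\B_r$ is a Banach space, that
$$
\|f\|_2\le\|f\|_\B\le\|f\|_{\B_r}\le r^{1/2}\|f\|_\B,
$$
and that $|g|\le|f|$ implies $\|g\|_{\B_r}\le\|f\|_{\B_r}$. Translations
act isometrically and strongly continuously, so
$\|K*f\|_{\B_r}\le\|K\|_1\|f\|_{\B_r}$. Cutting $\R^n$ into $B(y,\lambda)$
and the dyadic annuli around it gives
\begin{align}
\|f\|_{\B_r}\lesssim\lambda^{1/2}\|\jp{(x-y)/\lambda}^bf\|_2,
\qquad\lambda\ge r,\ b>1/2. \label{mol}
\end{align}
In particular the kernels of $\tilde\Box_k$ are bounded in $\B$, and hence
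$\|\Box_kf\|_\B\lesssim\|\Box_kf\|_1$. Also
$\sum_k\jp{k}^{2s}\|\sigma_k\hat f\|_{H^b}^2\lesssim\|f\|_{H^{s,b}}^2$, by
Leibniz' rule for integers $b\ge0$ and then by interpolation. Together
with \eqref{mol}, these facts prove \eqref{emb}.

In Sections \ref{lin}--\ref{pf1} we assume $n\ge4$. A \emph{block wave}
with parameters $(k,y,R)$ is a function $v=S(t)\tilde\Box_kb$ with
${\rm supp}\,b\subset B(y,R)$, $R\ge1$ and $\|b\|_2\le1$. We attach to it
$$
c(t)=y+2tk^*,\qquad\lambda(t)=R+|t|,\qquad
\omega(t,x)=\jp{(x-c(t))/\lambda(t)}.
$$

\begin{lem}\label{block}
Every block wave satisfies
\begin{align}
\|\omega v(t)\|_2\lesssim1,\qquad\|\omega v(t)\|_4\lesssim R/\lambda,\qquad
\|\lambda^{1/4}\omega v\|_{L^2_tL^4_x}\lesssim R^{1/2}. \label{b1}
\end{align}
For each $i$ there are $2n+1$ functions $g$, with $\|g\|_2\lesssim1$ and
spectrum in $\{|\xi_i-k_i|\le2\}$, such that for all $(t,x_i)$
\begin{align}
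\|\omega v\|_{L^2_{\bar x}}+(\lambda/R)^{3/4}\|\omega v\|_{L^4_{\bar x}}
\lesssim U(t,x_i):=\sum_g\|e^{\ii\varepsilon_it\partial_{x_i}^2}g\|_{L^2_{\bar x}}.
\label{b2}
\end{align}
\end{lem}
{\bf Proof.} Let $f=\tilde\Box_kb$. We have
$$
(x_j-c_j(t))v=S(t)(x_j-y_j)f+2t\varepsilon_jS(t)(D_j-k_j)f .
$$
Hence $\omega|v|\le\sum_h|S(t)h|$, where $h$ runs over $f$,
$(x_j-y_j)f/R$ and $2(D_j-k_j)f$, $1\le j\le n$. Each $h$ has spectrum in
$k+[-2,2]^n$. The functions $f$ and $(D_j-k_j)f$ are convolutions of $b$
with modulations of fixed Schwartz functions, so
$\|\jp{(x-y)/R}^nh\|_2\lesssim1$. This gives the first bound in \eqref{b1},
and also $\|h\|_{4/3}\lesssim R^{n/4}$. By Bernstein's inequality and the
dispersive estimate,
$$
\|S(t)h\|_4\lesssim\min\big(1,(R/|t|)^{n/4}\big)\lesssim R/\lambda .
$$
For the third bound we use \eqref{KT} and Bernstein's inequality on
$|t|\le R^2$, where $\lambda^{1/4}\lesssim R^{1/2}$; note that
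$2n/(n-2)\le4$. On $|t|\ge R^2$ we use the second bound and
$\int_{R^2}^\infty R^2t^{-3/2}dt=2R$.

Now put $g=\jp{(\bar x-\bar y)/R}^nh$. This weight commutes with the flow
in $x_i$ and preserves the localization in $\xi_i$. Fix $(t,x_i)$ and apply
the flow in $\bar x$ to $e^{\ii\varepsilon_it\partial_{x_i}^2}h$. It is
unitary on $L^2_{\bar x}$, and the preceding argument in $n-1$ variables
gives
$$
\|S(t)h\|_{L^4_{\bar x}}\lesssim(R/\lambda)^{(n-1)/4}
\|e^{\ii\varepsilon_it\partial_{x_i}^2}g\|_{L^2_{\bar x}} .
$$
Since $n\ge4$, \eqref{b2} follows. $\hfill\Box$

\medskip
If $R\ge\jp{t}$, then $\lambda\le2R$. So \eqref{mol} and \eqref{b1},
applied to each block, give
\begin{align}
\|S(\pm t)\tilde\Box_kf\|_\B\lesssim\|f\|_{\B_{\jp{t}}}. \label{prop}
\end{align}
This suggests the norms
$$
\|G\|_\Y=\int_\R\|G(t)\|_{\B_{\jp{t}}}dt,\qquad
\|v\|_\X=\|v(0)\|_\B+\|Lv\|_\Y ,
$$
where $\X$ consists of the functions $S(t)f-\ii\A G$ with $f\in\B$,
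$G\in\Y$. We also write $\Y_T=L^1([-T,T]\times\R^n)$ and
\begin{align}
X=\ell^{q,s}_\Box(\X),\qquad Y=\ell^{q,s}_\Box(\Y),\qquad
Y_T=\ell^{q,s}_\Box(\Y_T). \label{XY}
\end{align}
All these norms are invariant under spatial translations, and
$\|w\|_X\sim\|w(0)\|_{\M^s_q}+\|Lw\|_Y$. If $v=\tilde\Box_kv\in\X$, then
$g(\tau)=-\ii S(-\tau)Lv(\tau)$ satisfies, by \eqref{prop},
\begin{align}
v(t)=S(t)\tilde\Box_k\Big(v(0)+\int_0^tg(\tau)d\tau\Big),\qquad
\int_\R\|g(\tau)\|_\B\,d\tau\lesssim\|v\|_\X. \label{rep}
\end{align}
In particular $\|v\|_{L^\infty_{t,x}}\lesssim\|v\|_{L^\infty_tL^2_x}\lesssim\|v\|_\X$.

\section{Bilinear estimates}

\begin{prop}\label{bil}
Let $v_1=\tilde\Box_kv_1$ and $v_2=\tilde\Box_lv_2$ have norm at most $1$
in $\X$. Then
\begin{gather}
\|v_1v_2\|_\Y\lesssim\jp{k-l}^{-1},\qquad
\|v_1v_2\|_{\Y_T}\le C_T\jp{k-l}^{-1}, \label{B1}\\
\sup_t\|v_1v_2(t)\|_{\B_{\jp{t}}}\lesssim1,\qquad
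\lim_{|t|\to\infty}\|v_1v_2(t)\|_{\B_{\jp{t}}}=0. \label{B2}
\end{gather}
\end{prop}
{\bf Proof.} By \eqref{rep}, Minkowski's inequality and dominated
convergence, it suffices to consider free waves with data in $\B$.
Expanding the data in blocks, it then suffices to prove the assertions for
two block waves, with an extra factor $(R_1R_2)^{1/2}$ on the right of the
inequalities. We mark the quantities attached to $v_j$ with the index $j$.
Assume $R_1\le R_2$, so that $\jp{t}\le\lambda_1\le\lambda_2$, and put
$V=\jp{k-l}$. By \eqref{mol} with $b=1$,
\begin{align}
\|v_1v_2\|_{\B_{\jp{t}}}\lesssim\lambda_1^{1/2}\|\omega_1v_1\|_4\|v_2\|_4 .
\label{B3}
\end{align}
By \eqref{b1} this is $O(R_1\lambda_1^{-1/2})$, which proves \eqref{B2}.

{\it Case 1.} $\max_i|k_i-l_i|\le8$. The first bound in \eqref{B1} follows
from \eqref{B3}, the inequality
$\lambda_1^{1/2}\le\lambda_1^{1/4}\lambda_2^{1/4}$ and the last estimate
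in \eqref{b1}. The second follows from $\|v_j(t)\|_2\lesssim1$.

{\it Case 2.} $\max_i|k_i-l_i|>8$. Choose $i$ attaining the maximum, and
let $U_1,U_2$ be given by \eqref{b2}. We square \eqref{1a} and \eqref{1b}
and integrate in the remaining variables, taking independent copies of
$\bar x$ for the two factors. This gives
\begin{align}
\|U_1U_2\|_{L^2_{t,x_i}}\lesssim V^{-1/2},\qquad
\sup_a\|U_1(t,a+2tl_i^*)\|_{L^2_t}\lesssim V^{-1/2}, \label{B4}
\end{align}
and the second bound also holds with $U_2,k$ in place of $U_1,l$.

Put $\rho(t)=|c_1(t)-c_2(t)|$ and $\theta=\jp{\rho/\lambda_2}$. We claim
that
\begin{align}
\|v_1v_2\|_{\B_{\jp{t}}}\lesssim
\lambda_1^{1/2}\theta^{-1}\|\omega_1v_1\,\omega_2v_2\|_2 . \label{B5}
\end{align}
On the set $\{\omega_2\ge\theta/2\}$ this follows from \eqref{mol} with
centre $c_1$ and radius $\lambda_1$. On its complement
$|x-c_2|<(\rho-\lambda_2)/2$. Hence $|x-c_1|\ge\lambda_2\theta/2$ and
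$\omega_1\ge\lambda_2\theta/(2\lambda_1)$. There we use \eqref{mol} with
centre $c_2$ and radius $\lambda_2$, and obtain the factor
$\lambda_2^{1/2}(\lambda_1/\lambda_2)\theta^{-1}\le\lambda_1^{1/2}\theta^{-1}$.
This proves \eqref{B5}.

By H\"older's inequality in $\bar x$, \eqref{b2} and
$\lambda_1^{1/2}(R_1/\lambda_1)^{3/4}\le R_1^{1/2}$, we get
$$
\|v_1v_2\|_{\B_{\jp{t}}}\lesssim
R_1^{1/2}(R_2/\lambda_2)^{3/4}\theta^{-1}\|U_1U_2\|_{L^2_{x_i}} .
$$
The point $c_1-c_2$ moves on a line with speed comparable to $V$. Splitting
the time axis into the sets where $\lambda_2\sim2^jR_2$, we find
$$
\int_\R(R_2/\lambda_2)^{3/2}\theta^{-2}dt\lesssim
\sum_{j\ge0}2^{-3j/2}\int_\R\jp{\rho(t)/(2^jR_2)}^{-2}dt
\lesssim\sum_{j\ge0}2^{-j/2}\frac{R_2}{V}.
$$
The Cauchy--Schwarz inequality in $t$ and \eqref{B4} now give
$\|v_1v_2\|_\Y\lesssim(R_1R_2)^{1/2}/V$.

Finally let $\eta_j=\jp{(x-c_j(t))_i/(R_j+T)}^{-1}$. For $|t|\le T$ we have
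$\omega_j^{-1}\le\eta_j$. So \eqref{b2} and the second bound in \eqref{B4}
give
$$
\|v_1v_2\|_{\Y_T}\lesssim
\|\eta_2U_1\|_{L^2_{t,x_i}}\|\eta_1U_2\|_{L^2_{t,x_i}}
\lesssim(R_2+T)^{1/2}(R_1+T)^{1/2}V^{-1}.
$$
This completes the proof. $\hfill\Box$

\section{Multilinear estimates with derivative interaction}\label{mul}

Write $z^{[1]}=z$ and $z^{[-1]}=\bar z$. Given signs
$\iota_1,\dots,\iota_d$, a \emph{form of degree $d$ and size $A$} is an
operator
$$
\mathcal N(w_1,\dots,w_d)=\sum_{\kk}\int_{\R^{nd}}K_\kk(y)
\prod_{j=1}^d(\Box_{k^{(j)}}w_j)^{[\iota_j]}(t,x-y_j)\,dy,
$$
where $\kk=(k^{(1)},\dots,k^{(d)})\in(\Z^n)^d$ and
$\|K_\kk\|_1\le A\prod_j\jp{k^{(j)}}$. A product of forms is a form; the
degrees add and the sizes multiply. Since
$\partial^\alpha w=\sum_k\partial^\alpha\tilde\Box_k\Box_kw$, every
monomial of degree $d$ in $w,\bar w,\nabla w,\nabla\bar w$ is a form of
size $C^d$. Put
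$$
\Sigma=\sum_j\iota_jk^{(j)},\qquad V=\max_{i,j}\jp{k^{(i)}-k^{(j)}}.
$$
We call $\kk$ \emph{clustered} if $\jp{\Sigma}>50\,ndV$.

\begin{prop}\label{multi}
Let $s>1+n/q'$ and let $\mathcal N$ be a form of degree $d\ge2$ and size
$A$. Assume that $(d-1)(s-1)\ge1$, or that $K_\kk=0$ for all clustered
$\kk$. Then
$$
\|\mathcal N(w_1,\dots,w_d)\|_Y
+C_T^{-1}\|\mathcal N(w_1,\dots,w_d)\|_{Y_T}\le AC^d\prod_j\|w_j\|_X,
$$
where $C$ is independent of $d$ and $T$, and $C_T$ is independent of $d$.
\end{prop}
{\bf Proof.} Let $r=s-1$, $a_j(k)=\jp{k}\|\Box_kw_j\|_\X$ and
$b_j(k)=\jp{k}^ra_j(k)$. Then $\|b_j\|_{\ell^q}=\|w_j\|_X$. Since
$r>n/q'$, we also have $\|a_j\|_{\ell^1}\lesssim\|w_j\|_X$.

Apply \eqref{B1} to a pair of factors which attains $V$, and estimate the
other factors in $L^\infty_{t,x}$. Conjugations do not matter, since the
norms of $\Y$ and $\Y_T$ depend only on the modulus. The term with index
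$\kk$ thus has norm at most $AC^dV^{-1}\prod_ja_j(k^{(j)})$ in $\Y$, and
$C_T$ times this in $\Y_T$. Its spectrum lies in $\Sigma+[-d,d]^n$. Since
powers of $d$ can be absorbed in $C^d$, it remains to show that
\begin{align}
\Big\|\jp{k}^{r+1}\sum_{\kk:\,\Sigma=k}V^{-1}\prod_ja_j(k^{(j)})\Big\|_{\ell^q_k}
\le C^d\prod_j\|b_j\|_{\ell^q}, \label{seq}
\end{align}
where only those $\kk$ with $K_\kk\ne0$ are summed.

If $\kk$ is not clustered, then
$\jp{\Sigma}^{r+1}/V\lesssim d^{r+1}\max_j\jp{k^{(j)}}^r$. This part of
\eqref{seq} follows from Young's inequality, with the factor of largest
frequency in $\ell^q$ and the others in $\ell^1$.

Let $\kk$ be clustered and put $\iota=\sum_j\iota_j$. For every $j$ we have
$\jp{\Sigma}\le|\iota||k^{(j)}|+dV$. It follows that $\iota\ne0$ and
$N:=\min_j\jp{k^{(j)}}\ge\jp{\Sigma}/(2d)\ge V$. Using $(d-1)r\ge1$, we
obtain
$$
\frac{\jp{\Sigma}^{r+1}}{V\prod_j\jp{k^{(j)}}^r}
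\le(2d)^{r+1}\frac{N^{1-(d-1)r}}{V}
\le\frac{(2d)^{r+1}}{V^{(d-1)r}}
\le(2d)^{r+1}\prod_{j\ge2}\jp{k^{(j)}-k^{(1)}}^{-r}.
$$
Because $\iota\ne0$, the tuple $\kk$ is determined by $\Sigma$ and the
differences $k^{(j)}-k^{(1)}$. So on each set $\{\Sigma=k\}$ the last
product has $\ell^{q'}$ norm at most $C^d$. By H\"older's inequality, the
clustered part of the $k$-th entry in \eqref{seq} is at most
$$
C^d\Big(\sum_{\kk:\,\Sigma=k}\prod_jb_j(k^{(j)})^q\Big)^{1/q}.
$$
Taking the $\ell^q_k$ norm proves \eqref{seq}. $\hfill\Box$

\section{Proof of Theorem \ref{T1}}\label{pf1}

We abbreviate the nonlinearity to $F(u)$ and denote its quadratic part by
$F_2(u)$. Note that
\begin{align}
\sum_k\jp{k}\|\Box_kw\|_{L^\infty_t(L^2_x\cap L^\infty_x)}\lesssim\|w\|_X .
\label{inf}
\end{align}
If $s\ge2$, Proposition \ref{multi} covers every monomial of $F$. If
$s\ge3/2$, it covers everything except the quadratic terms with
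$\iota_1=\iota_2$ and frequencies in
$$
\mathcal P=\{(k,l):\ \jp{k+l}>100\,n\jp{k-l}\}.
$$
In the elliptic case we remove these terms by a normal form in the sense
of Shatah \cite{Sh}.

\medskip
{\it Step 1. The normal form.} Assume that the equation is elliptic. Let
$T_a$ denote the bilinear Fourier multiplier with symbol $a(\xi,\eta)$,
normalized by $T_1(f,g)=fg$. The terms of $F_2$ with equal signs can be
written as $T_{p_+}(u,u)+\overline{T_{p_-}(u,u)}$. Here $p_\pm$ are
symmetric polynomials of degree at most one in each of $\xi$ and $\eta$.
Put
$$
\pi(\xi,\eta)=\sum_{(k,l)\in\mathcal P}\sigma_k(\xi)\sigma_l(\eta),\qquad
\Omega_\pm=\pm\big(Q(\xi)+Q(\eta)\big)-Q(\xi+\eta),
$$
and define
\begin{align}
\begin{gathered}
F_{\mathcal P}(w)=T_{\pi p_+}(w,w)+\overline{T_{\pi p_-}(w,w)},\\
\Phi_\pm=T_{\pi p_\pm/\Omega_\pm},\qquad
\Phi(w)=\Phi_+(w,w)+\overline{\Phi_-(w,w)}.
\end{gathered} \label{Phi}
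\end{align}
Let $(k,l)\in\mathcal P$, so that $\jp{k}\sim\jp{l}\sim\jp{k+l}$. On the
support of $\tilde\sigma(\xi-k)\tilde\sigma(\eta-l)$ we have
$|\xi-\eta|\le|\xi+\eta|/2$ and $|\xi+\eta|\sim\jp{k}$. Moreover
$$
2\Omega_+=Q(\xi-\eta)-Q(\xi+\eta),\qquad
2\Omega_-=-Q(\xi-\eta)-3Q(\xi+\eta).
$$
As $Q$ is definite, $|\Omega_\pm|\sim\jp{k}^2$ on this support. Hence
$p_\pm/\Omega_\pm$ and each of its derivatives are bounded there, uniformly
in $k,l$. For $|\alpha|\le1$ we can therefore write
\begin{align}
\partial^\alpha\Phi_\pm(f,g)=\sum_{(k,l)\in\mathcal P}
\iint K^{\alpha,\pm}_{kl}(y,z)\,\Box_kf(x-y)\,\Box_lg(x-z)\,dy\,dz,
\label{ker}
\end{align}
with $\|K_{kl}^{\alpha,\pm}\|_1\lesssim\jp{k}^{|\alpha|}$. So
$\partial^\alpha\Phi_\pm$ are forms of degree two. Young's inequality
also gives
\begin{align}
\|\Phi_\pm(f,g)\|_{\ell^{q,s}_\Box(Z)}\lesssim
\|f\|_{\ell^{q,s}_\Box(Z)}\sum_l\|\Box_lg\|_{L^\infty},\qquad
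Z=\B,\ L^1,\ \Y,\ \Y_T, \label{Pb}
\end{align}
uniformly in $T$. From $\ii\partial_tw=Q(D)w+Lw$ we compute, for $w\in X$,
$$
L\Phi(w)=F_{\mathcal P}(w)+\mathcal K_wLw,\qquad
\mathcal K_wG:=2\Phi_+(G,w)-2\overline{\Phi_-(G,w)} .
$$
This identity holds for each pair $(k,l)$ together with $(l,k)$, and the
sums converge in distributions by \eqref{inf} and \eqref{Pb}.

In the non-elliptic case we set $\Phi_\pm$, $\Phi$, $F_{\mathcal P}$ and
$\mathcal K_w$ equal to zero. In both cases, $u=w+\Phi(w)$ solves
\eqref{eq} if and only if
\begin{align}
Lw+\mathcal K_wLw=\mathcal G(w),\qquad w(0)+\Phi(w(0))=u_0, \label{weq}
\end{align}
where
$$
\mathcal G(w)=\big[F(w+\Phi(w))-F_2(w)\big]+\big[F_2(w)-F_{\mathcal P}(w)\big].
$$

{\it Step 2. Existence and uniqueness.} A monomial of degree $d$ in $F$
contributes at most $3^d$ forms to the first bracket. Each has degree
between $\max(d,3)$ and $2d$, and size at most $C^d$. Proposition
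\ref{multi} applies to them because $s\ge3/2$. It applies to the second
bracket as well: in the non-elliptic case $s\ge2$, and in the elliptic case
no clustered pair remains. Thus $\mathcal G$ is an absolutely convergent
power series without terms of degree less than two. It maps a ball of $X$,
whose radius is independent of $T$, to $Y\cap Y_T$.

Consider
$$
\mathscr Tw=S(t)\big(u_0-\Phi(w(0))\big)
-\ii\A\big(\mathcal G(w)-\mathcal K_wLw\big).
$$
By the above and \eqref{Pb}, $\mathscr Tw-S(t)u_0$ is a convergent power
series on a ball of $X$, with values in $X$, which starts at degree two.
For small $\delta$, the map $\mathscr T$ is therefore a contraction of
$\{\|w\|_X\le C\delta\}$. Its fixed point is the unique solution of
\eqref{weq} in this ball. It satisfies $\|w\|_X\lesssim\|u_0\|_{\M^s_q}$,
and is analytic in $u_0$ by the implicit function theorem.

The kernel of $S(t)\tilde\Box_k$ depends continuously on $t$ in $L^1$, and
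by Galilean invariance its $L^1$ norm does not depend on $k$. Since
$q<\infty$, \eqref{rep} shows that $X$ embeds in $C([-T,T],\M^s_q)$. By
\eqref{Pb}, $u=w+\Phi(w)$ belongs to this space and depends analytically
on $u_0$.

\medskip
{\it Step 3. Scattering.} By \eqref{rep} and dominated convergence in $k$,
$S(-t)w(t)$ is bounded by $C\|w\|_X$ and has limits $u_\pm$ in $\M^s_q$.
By \eqref{prop}, \eqref{ker} and \eqref{B2},
$$
\|\Box_jS(-t)\Phi(w(t))\|_\B\lesssim
\sum_{(k,l)\in\mathcal P,\ |k+l-j|\le C}\|\Box_kw\|_\X\|\Box_lw\|_\X ,
$$
and the left side tends to $0$ as $|t|\to\infty$. The right side,
multiplied by $\jp{j}^s$, has $\ell^q_j$ norm $O(\|w\|_X^2)$. Hence
$S(-t)\Phi(w(t))$ is $O(\|w\|_X^2)$ and tends to $0$ in $\M^s_q$. The maps
$u_0\mapsto u_\pm$ are analytic, with the identity as differential at $0$.
The inverse function theorem completes the proof of (i).

\medskip
{\it Step 4. Data in $M^s_{1,q}$.} By \eqref{Pb}, $\mathcal K_w$ has norm at
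most $1/2$ on $Y$ and on every $Y_T$. The Neumann series shows that
$Lw=(I+\mathcal K_w)^{-1}\mathcal G(w)$ lies in $Y_T$ and is analytic in
$u_0$ there. Likewise, $w(0)$ solves the real linear equation
$$
f+\Phi_+(f,w(0))+\overline{\Phi_-(f,w(0))}=u_0,
$$
whose Neumann series converges in both $\M^s_q$ and $M^s_{1,q}$. So $w(0)$
lies in $M^s_{1,q}$ and is analytic in $u_0$. The kernel bound of Step 2
gives $w=S(t)w(0)-\ii\A Lw\in C([-T,T],M^s_{1,q})$, and \eqref{Pb} gives
the same for $u$. This proves (ii) and (iii). $\hfill\Box$

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C}}\label{pf2}

{\bf Proof of Theorem \ref{T2}.} The sufficiency of \eqref{range} follows
from Theorem \ref{T1} and \eqref{emb}. The Taylor terms are the Picard
terms because $M^s_{1,q}\subset H^1\cap W^{1,\infty}$, and $F$ is analytic
from a ball of the latter space to $L^2$.

Conversely, assume well-posedness in $E=M^s_{p,q}$ for every $F$. Then for
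each $F$ and all Schwartz functions $g$,
\begin{align}
\sup_{0\le t\le1}\|A_d(g)(t)\|_E\le C^d\|g\|_E^d . \label{Ad}
\end{align}
Fix an even Schwartz function $\phi\ge0$ with $\phi(0)>0$ and spectrum in
the unit ball. Put $\phi_t=S(t)\phi$ and $g_k=e^{\ii k\cdot x}\phi$. Then
$$
S(t)g_k=e^{\ii(k\cdot x-tQ(k))}\phi_t(x-2tk^*),
$$
and consequently $\|g_k\|_E\lesssim\jp{k}^s$ and
$|(h,S(1)g_k)|\lesssim\jp{k}^{-s}\|h\|_E$.

\medskip
{\it Step 1. $p=1$.} This is Mizohata's obstruction. Take
$F=u\,\partial_{x_1}u$ and $k=Ne_1$. Polarize \eqref{Ad} with $d=2$ and
pair with $S(1)g_k$. For Schwartz $f$ we get
$$
\Big|\int_0^1\!\!\int(S(t)f)(x+2\varepsilon_1Nte_1)\,\phi_t\,
\overline{(\ii N+\partial_{x_1})\phi_t}\,dx\,dt\Big|\lesssim\|f\|_E .
$$
Substituting $r=2Nt$ and letting $N\to\infty$ gives
\begin{align}
\Big|\int_0^\infty\!\!\int f(x+\varepsilon_1re_1)\phi(x)^2\,dx\,dr\Big|
\lesssim\|f\|_E . \label{Miz}
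\end{align}
Let $f_J=\sum_{j=1}^J2^{-j}\phi(2^{-j}x_1,\bar x)$. The contribution of the
$j$-th term to the integral has a positive limit as $j\to\infty$. So the
left side of \eqref{Miz} is at least $cJ$. But if $p>1$, then
$\|f_J\|_E\lesssim\|f_J\|_p\lesssim1$. Hence $p=1$.

\medskip
{\it Step 2. $s\ge3/2$.} As in \cite{W}, take
$F=|\partial_{x_1}u|^2\partial_{x_1}u$ and $k=Ne_1$. Then
$$
|(A_3(g_k)(1),S(1)g_k)|=N^3\int_0^1\|\phi_t\|_4^4\,dt+O(N^2).
$$
So \eqref{Ad} gives $N^3\lesssim N^{2s}$.

\medskip
{\it Step 3. $s\ge2$ in the non-elliptic case.} We may assume
$\varepsilon_1=-\varepsilon_2$. Take $F=(\partial_{x_1}u)^2$ and
$k=N(e_1+e_2)$. Since $Q(k)=Q(2k)=0$,
$$
\int e^{-2\ii k\cdot x}A_2(g_k)(t)\,dx
=-\ii\int_0^t\!\!\int\big((\ii N+\partial_{x_1})\phi_\tau\big)^2dx\,d\tau .
$$
For a small fixed $t>0$ and large $N$, the modulus of this is at least
$cN^2$. On the other hand,
$|\hat h(2k)|\lesssim N^{-s}\|h\|_{M^s_{1,q}}$. So \eqref{Ad} gives
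$N^2\lesssim N^s$.

\medskip
{\it Step 4. $s>1+n/q'$.} Suppose not. Then $q>1$ by Step 2, and
$(k_1\jp{k}^{-s})_k\notin\ell^{q'}$. For a finite sum $g=\sum a_kg_k$ we
have
$$
\|g\|_E\lesssim\|\jp{k}^sa_k\|_{\ell^q},\qquad
\partial_{x_1}g(0)=\ii\phi(0)\sum k_1a_k .
$$
Put $z=\partial_{x_1}S(t)g$ and $\kappa=\sup_{[0,1]\times\R^n}|z|$. We can
thus make $\kappa$ arbitrarily large while $\|g\|_E=1$.

Let $\alpha_d$ be the best constant in
$\sup_{0\le t\le1}\|\A(\partial_{x_1}S(\cdot)f)^d\|_E\le\alpha_d\|f\|_E^d$
for Schwartz $f$. It is finite, by \eqref{Ad} for $F=(\partial_{x_1}u)^d$.
The function $h=\A z^d$ has spectrum in a ball of radius $C_gd$, so
$\|h(t)\|_2\le C_gd^C\alpha_d$ on $[0,1]$. Since $Lh=\ii z^d$ and $h(0)=0$,
$$
\int_0^1\!\!\int(1-t)|z|^{2d}\,dx\,dt
=\Big|\int_0^1\!\!\int h\,\overline{L((1-t)z^d)}\,dx\,dt\Big|
\le C_gd^C\kappa^d\alpha_d .
$$
Taking $d$-th roots gives $\liminf\alpha_d^{1/d}\ge\kappa$. Hence
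$\alpha_d^{1/d}\to\infty$.

It follows that $F=\sum_{d\ge2}c_d(\partial_{x_1}u)^d$ is entire for every
choice of $c_d\in\{0,\alpha_d^{-1/2}\}$. Its Picard term $A_d(f)$ is the
sum of $-\ii c_d\A(\partial_{x_1}S(\cdot)f)^d$ and an expression involving
only $c_2,\dots,c_{d-1}$. By the triangle inequality we can choose the
$c_d$ successively so that $A_d$ has norm at least $\alpha_d^{1/2}/2$.
This contradicts \eqref{Ad}.

\medskip
{\it Step 5. $n\ge4$.} By Steps 1 and 4, $E\subset L^2$. If $n\le3$, take
$F=|u|^2$. By Proposition \ref{low} below, no datum $\epsilon\phi$ with
$\epsilon>0$ has a global solution. $\hfill\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{C}.} The first part follows from
Theorem \ref{T1} with $q=2$ and \eqref{emb}, since $1+n/2>s_*$. For the
second part we repeat Steps 1 and 4, measuring data in $H^{s,b}$ and
solutions in $H^s$. In Step 1,
$$
|f_J(x)|\lesssim\jp{x_1}^{-1}\jp{2^{-J}x_1}^{-1}\jp{\bar x}^{-n},
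$$
and $f_J$ has spectrum in the unit ball. So
$\|f_J\|_{H^{s,b}}\lesssim J^{1/2}$ if $b\le1/2$, which contradicts
\eqref{Miz}. Step 4 applies with $q=2$, because
$\|\sum a_kg_k\|_{H^{s,b}}\lesssim\|\jp{k}^sa_k\|_{\ell^2}$ by the bounded
overlap of the spectra. $\hfill\Box$

\appendix
\section{Appendix}

Here we prove the nonexistence statement used in Step 5, for every
signature. For $n=2$ this is the test function argument of \cite{IW}. For
$n=3$ we also use a self-similar free solution as a test function, an idea
familiar from wave equations with critical exponent \cite{Zh}.

For $t\ge0$ put $\varrho=(t+|x|^2)^{1/2}$ and
$\Gamma_R=S(t)e^{-|x|^2/(4R^2)}$.

\begin{lem}\label{pos}
If $n=3$ and $t>0$, then
$\int_0^\infty R^{-2}\re\Gamma_R(t,x)\,dR\gtrsim1/\varrho$.
\end{lem}
{\bf Proof.} Put $\tau=t/R^2$, $g(\tau)=\tau/(1+\tau^2)$,
$\alpha=Q(x)/(4t)$, $\beta=|x|^2/(4t)$ and $\kappa=\sum\varepsilon_j$. Then
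$|\alpha|\le\beta$ and $\Gamma_R=We^{\ii\Theta}$, where
$$
W(\tau)=(1+\tau^2)^{-3/4}e^{-\beta g},\qquad
\Theta=\alpha\tau g-\tfrac\kappa2\arctan\tau .
$$
The integral equals
$(4t)^{-1/2}\int_0^\infty\tau^{-1/2}W\cos\Theta\,d\tau$. Let
$Z=\int_0^1\tau^{-1/2}W\,d\tau$, so that $Z\gtrsim(1+\beta)^{-1/2}$.

For decreasing $w$ and $j>0$, Chebyshev's integral inequality gives
\begin{align}
\int_0^1\tau^{j-1/2}w\,d\tau\le\frac1{2j+1}\int_0^1\tau^{-1/2}w\,d\tau .
\label{Ch}
\end{align}
The function $W$ decreases on $(0,1)$. The substitution $\tau\to1/\tau$ and
\eqref{Ch} give
$$
\int_1^\infty\tau^{-1/2}W\,d\tau=\int_0^1W\,d\tau\le Z/2 .
$$
On $(0,1)$ we have $g(\tau/9)\le\frac29g(\tau)$. Also
$y^2e^{-7y/9}\le(18/(7e))^2<0.9$ for $y\ge0$. Hence
$(\beta g)^2W(\tau)\le0.9\,W(\tau/9)$, and \eqref{Ch} with $j=2$ gives
$$
\int_0^1(\alpha\tau g)^2\,W\frac{d\tau}{\sqrt\tau}\le0.54\,Z,\qquad
\int_0^1\big(\tfrac\kappa2\arctan\tau\big)^2\,W\frac{d\tau}{\sqrt\tau}
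\le\frac{\kappa^2}{20}Z .
$$
In the elliptic case $\kappa^2=9$ and $\alpha\kappa\ge0$, so the cross term
in $\Theta^2$ is nonpositive. Otherwise $\kappa^2=1$, and
$(\sqrt{0.54}+\sqrt{0.05})^2<0.99$. In both cases
$\int_0^1\tau^{-1/2}W\Theta^2d\tau\le0.99\,Z$. Since
$\cos\Theta\ge1-\Theta^2/2$, we conclude that
$\int_0^\infty\tau^{-1/2}W\cos\Theta\,d\tau\ge Z/200$. $\hfill\Box$

\begin{prop}\label{low}
Let $n=2$ or $3$. If $u\in C([0,\infty),L^2)$ solves $Lu=|u|^2$ in
distributions and $u(0)$ is real valued, then $u=0$.
\end{prop}
{\bf Proof.} Let $d\mu=|u|^2dx\,dt$ on $t\ge0$. If $\zeta$ is smooth,
Schwartz in $x$, zero for large $t$ and real at $t=0$, then
\begin{align}
\int\re\zeta\,d\mu=\re\iint u\,\overline{L\zeta}\,dx\,dt. \label{weak}
\end{align}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. For $\zeta=\chi(\varrho^2/\rho^2)^4$, \eqref{weak} and the
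Cauchy--Schwarz inequality give
$$
\int\zeta\,d\mu\lesssim\rho^{(n-2)/2}
\Big(\int_{\varrho\ge\rho}\zeta\,d\mu\Big)^{1/2}.
$$
Hence $\mu\{\varrho\le\rho\}\lesssim\rho^{n-2}$ for all $\rho>0$. If $n=2$,
then $\mu$ is finite, so the right side tends to $0$ as $\rho\to\infty$,
and $\mu=0$.

Let $n=3$. Then
$$
M(\rho):=\rho^{1/2}\int(\rho+\varrho)^{-3/2}d\mu\lesssim1 .
$$
With $\Lambda=(R^2+t^2/R^2)^{1/2}\ge\max(R,\sqrt t)$ we have
\begin{align}
|\Gamma_R|=(R/\Lambda)^{3/2}e^{-|x|^2/(4\Lambda^2)}
\lesssim R^{3/2}(\Lambda+\varrho)^{-3/2}. \label{Ga}
\end{align}
So $a(R)=R^{-1}\int\re\Gamma_R\,d\mu$ is well defined.

For $R\le\rho$ apply \eqref{weak} to $\zeta=\chi(t/(\rho R))\Gamma_R$. On
$t\ge\rho R$ we have $\Lambda\ge\rho$. On the slab
$\rho R\le t\le2\rho R$, which carries $L\zeta$, we have $\Lambda\sim\rho$
and $\iint|\Gamma_R|\,dx\,dt\lesssim(\rho R)^{5/2}$. By \eqref{Ga} and the
Cauchy--Schwarz inequality,
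$$
a(R)^2\lesssim\frac R\rho M(\rho)^2
+\rho^{1/2}\int_{\rho R\le t\le2\rho R}(\rho+\varrho)^{-3/2}d\mu .
$$
Integration in $R$ gives
\begin{align}
\int_0^\rho a(R)^2\frac{dR}R\lesssim M(\rho)\lesssim1 . \label{up}
\end{align}

Let $I(\rho)=\int_{\varrho\le\rho}\varrho^{-1}d\mu$. This is finite, since
$\varrho\ge\sqrt t$ and $u\in C([0,\infty),L^2)$. By \eqref{Ga} and
Tonelli's theorem,
\begin{align}
\int_0^\rho\!\!\int|\Gamma_R|\,d\mu\,\frac{dR}{R^2}
\lesssim\int_0^\rho M(R)\frac{dR}R\lesssim I(\rho)+1 . \label{abs}
\end{align}
The region $\varrho>\rho$ contributes $O(1)$ to the first integral. The
region $\varrho\le\rho<R$ would also contribute $O(1)$, because
$|\Gamma_R|\le1$. Fubini's theorem and Lemma \ref{pos} therefore yield
\begin{align}
\int_0^\rho a(R)\frac{dR}R\ge cI(\rho)-C . \label{down}
\end{align}
By \eqref{up} on $[1,\rho]$ and \eqref{abs} on $(0,1)$, the left side is
$O(\sqrt{\log\rho})$ as $\rho\to\infty$. So is $I(\rho)$, and then
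\eqref{abs} forces $\liminf_{\rho\to\infty}M(\rho)=0$. Now \eqref{up} gives
$a=0$ almost everywhere, and \eqref{down} gives $I(\infty)<\infty$. We may
thus apply Fubini's theorem over all $R>0$, and Lemma \ref{pos} gives
$0\ge cI(\infty)$. Hence $\mu=0$. $\hfill\Box$

\end{document}
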